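\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\oW}{\overline{W}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Identifiability in bidegree $(1,2)$]{Identifiability of Segre-Veronese varieties $\P^m\times\P^n$ embedded by $\cO(1,2)$}
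\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n$ above an absolute constant and for every $m$, we determine all $s$ such that a general point of the $s^{\mathrm{th}}$ secant variety of $\P^m\times\P^n$, embedded by $\cO(1,2)$, has a unique decomposition. This includes the last subgeneric rank and the perfect cases. We also find an infinite family of proper, non-defective secant varieties for which uniqueness fails.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be an irreducible complex projective variety and let $\sigma_s(X)$ be its $s^{\mathrm{th}}$ secant variety. A \emph{decomposition} of a vector is an expression of it as an unordered sum of $s$ non-zero vectors in the cone over $X$. One calls $X$ \emph{$s$-identifiable} if a general vector in the cone over $\sigma_s(X)$ has exactly one decomposition. This is stronger than the equality $\dim\sigma_s(X)=s(\dim X+1)-1$, which only says that the decompositions are finite in number. For Veronese varieties, the dimensions were found by Alexander and Hirschowitz~\cite{AH}. Identifiability was settled much later, in~\cite{COV} for subgeneric ranks and in~\cite{GM} for the generic rank.

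The subject of this paper is the image $X_{m,n}$ of $\P^m\times\P^n$ under the embedding by $\cO(1,2)$. Here a decomposition writes $m+1$ quadrics in $n+1$ variables as linear combinations of the same $s$ squares. Put
\[
N=(m+1)\binom{n+2}{2},\quad
q(m,n)=\left\lfloor\frac{N}{m+n+1}\right\rfloor,\quad
\underline{s}(m,n)=\left\lfloor\frac{(m+1)(n-m+2)}{2}\right\rfloor .
\]
Abo and Brambilla~\cite[Theorem 3.13]{AB} proved that $\sigma_s(X_{m,n})$ has the expected dimension for $s\le\underline{s}(m,n)$. Their main theorem follows: the same holds for $s\le q(m,n)$ once $n$ exceeds a cubic function of $m$. Dole\v{z}\'alek and Ken~\cite{DK} treated $s>q(m,n)$ under a similar hypothesis, and Abo~\cite{Abo} treated $m\in\{n,n+1\}$. For arbitrary $m$ and $n$, Blomenhofer and Casarotti~\cite{BC} reached $s\le q(m,n)-(m+n+1)$.

By a theorem of Massarenti and Mella~\cite{MM}, which refines~\cite{CM}, non-defectiveness for some $s\le q(m,n)$ implies $(s-1)$-identifiability. Other sufficient conditions are given in~\cite{DDL}. The criterion of~\cite{MM} says nothing about $s=q(m,n)$. In particular, it does not address the \emph{perfect} cases $s(m+n+1)=N$, which fall under Question~1 of~\cite{AGMO}.

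We remove the dependence on $m$ from the hypothesis on $n$, and we decide identifiability for every $s$.

\begin{theorem}\label{th:main}
Let $n\ge n_0=10^{20}$ and let $m\ge1$. Then $X_{m,n}$ is $s$-identifiable if and only if one of the following holds:
\begin{itemize}
\item[(a)] $m=1$ and $s\le n+1$;
\item[(b)] $m=2$ and $s<3n/2$;
\item[(c)] $m\ge3$, $s(m+n+1)<N$ and $s\le\binom{n+1}{2}$.
\end{itemize}
\end{theorem}

Case (a) is classical. The theorem and its proof give the following.

\begin{corollary}\label{cor:main}
Let $n\ge n_0$ and let $m\ge1$.
\begin{itemize}
\item[(i)] $\sigma_s(X_{m,n})$ has the expected dimension for all $s\le\min\{q(m,n),\binom{n+1}{2}\}$.
\item[(ii)] A general $(m+1)$-tuple of quadrics has a unique shortest decomposition only when $m=1$.
\end{itemize}
\end{corollary}

The constant $n_0$ has not been optimized, and finitely many cases with $n<n_0$ are not settled here (see Remark~\ref{rem:left}). Two parts of the classification hold under much milder hypotheses.

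\begin{theorem}\label{th:linear}
Let $m\ge2$, $n\ge7m+12$ and $s\le\underline{s}(m,n)$. Then $X_{m,n}$ is $s$-identifiable, unless $m=2$ and $s=3n/2$.
\end{theorem}

\begin{theorem}\label{th:family}
For every $k\ge3$, the variety $X_{2,2k}$ is not $3k$-identifiable, although $\sigma_{3k}(X_{2,2k})$ has the expected codimension $3$.
\end{theorem}

In Section~\ref{sec:contact} we reduce identifiability to the following claim: the locus where a general hyperplane tangent at $s$ general points touches $X_{m,n}$ has finite image in $\P^n$. The reduction follows the theory of contact loci of Chiantini and Ciliberto~\cite{CC02}. The claim is then proved in two ways.
\begin{itemize}
\item[(i)] When $m$ is at most a constant multiple of $n$ (Section~\ref{sec:small}), we move the first coordinates of the points to the coordinate points of $\P^m$, as in the splitting method of~\cite{AOP,AB}. Many conditions are lost, but they reappear in the limit with free parameters. This is in the spirit of the differential Horace method~\cite{AH} and of collisions~\cite{GO}. The free parameters give control of the Hessian.
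\item[(ii)] For larger $m$ (Section~\ref{sec:large}), a failure of the claim produces a small linear space which meets many tangent spaces of a projected Veronese variety. We rule it out by a degeneration and a dimension count. The first step is inspired by arguments on general representations of quivers~\cite{Sch,CB}.
\end{itemize}
For the perfect cases we run both arguments with seven of the points at vertices of a cube. The eighth vertex then supplies a second decomposition. Section~\ref{sec:class} contains the proofs of Theorems~\ref{th:family} and~\ref{th:main}.

\section{Contact Theorem}\label{sec:contact}

Let $V$ and $W$ be vector spaces of dimensions $a=m+1$ and $b=n+1$, with bases $e_1,\dots,e_a$ and $f_0,\dots,f_n$. The affine tangent space to $X=X_{m,n}\subset\P(V\otimes S^2W)$ at $p=([u],[v])$ is $T_p=V\otimes v^2+u\otimes vW$. Given $s$, we always write
\[
r=\binom{n+2}{2}-s,\qquad c=N-s(m+n+1)=ar-sn .
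\]
Thus $s\le\binom{n+1}{2}$ means $r\ge n+1$.

A linear form $H$ on $V\otimes S^2W$ is a linear family of quadrics $Q_u(v,w)=H(u\otimes vw)$, $u\in V$. It is \emph{singular} at $p$ if it vanishes on $T_p$, that is, if all these quadrics vanish at $v$ and $Q_u(v,\cdot)=0$. For points $p_i=([u_i],[v_i])$, let $K=K(p_1,\dots,p_s)$ be the space of forms singular at every $p_i$. Then $\dim K\ge c$, with equality if and only if the $T_{p_i}$ are independent.

\begin{remark}\label{rem:easy}
We collect four elementary facts.
\begin{itemize}
\item[(i)] If $X$ is $s$-identifiable, then $c\ge0$, the variety $\sigma_s(X)$ has the expected dimension, and $X$ is $(s-1)$-identifiable.
\item[(ii)] If $r\ge0$ and $X_{m,n}$ is $s$-identifiable, then so is $X_{m+1,n}$. Indeed, the first $m+1$ quadrics determine the points $[v_i]$, and the $v_i^2$ are independent.
\item[(iii)] For any variety, suppose that $\tau$ has two decompositions, that the tangent spaces at the summands of the first are independent, and that $\sigma_s$ is smooth at $[\tau]$. Then the variety is not $s$-identifiable. Indeed, the addition map is a local isomorphism onto the cone over $\sigma_s$ at the first decomposition. So the sum of any small perturbation of the second has another decomposition, near the first.
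\item[(iv)] Suppose that $w^2=\sum\theta_iv_i^2$, where $\theta_1\ne0$ and $[w]$ differs from all the $[v_i]$. If no other $u_i$ is proportional to $u_1$, then $\sum u_i\otimes v_i^2$ has the second decomposition
\[
\theta_1^{-1}u_1\otimes w^2+\sum_{i\ge2}(u_i-\theta_i\theta_1^{-1}u_1)\otimes v_i^2 .
\]
\end{itemize}
\end{remark}

The next lemma is a standard form of the infinitesimal Bertini theorem (compare~\cite{CC02}).

\begin{lemma}\label{lem:bertini}
Let $\cD$ be an irreducible variety of linear forms on $V\otimes S^2W$ and let $H\in\cD$ be general. Then every element of $T_H\cD$ vanishes on $\Sing H$.
\end{lemma}
\begin{proof}
A general point $p$ of a component of $\Sing H$ gives a general point $(H,p)$ of a component of the universal singular locus that dominates $\cD$. By generic smoothness, every $\dot H\in T_H\cD$ lifts to an arc $(H_\ve,p_\ve)$ in that component. Differentiating $H_\ve(p_\ve)=0$ gives $\dot H(p)=0$.
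\end{proof}

The eight vectors $f_i+f_j+f_l$, with $i\in\{0,1\}$, $j\in\{2,3\}$, $l\in\{4,5\}$, are the vertices of a cube in a $\P^3$. They are a transversal intersection of three quadrics there. Their squares satisfy exactly one linear relation, and its coefficients are $\pm1$.

\begin{definition}
Let $t\in\{0,7\}$. A set $\Gamma=\{v_1,\dots,v_s\}$ is \emph{$t$-general} if $\Gamma_0=\{v_1,\dots,v_t\}$ consists of $t$ fixed vertices of the cube and the other $v_i$ are general. If $a\ge t$, the points $p_i$ are \emph{$t$-general} if in addition $u_i=e_i$ for $i\le t$ and the other $u_i$ are general. We put $R=S^2W/\langle v_1^2,\dots,v_s^2\rangle$, and we let $A_i\subset R$ be the image of $v_iW$.
\end{definition}

In the rest of this section we assume that $n\ge9$, $r\ge n+1$ and $s>t$.

\begin{lemma}\label{lem:model}
If $\Gamma$ is $t$-general, then $\dim R=r$ and $\dim A_i=n$ for all $i$. If moreover $s-t\ge n+1$, then $\bigcap_{i>t}A_i=0$.
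\end{lemma}
\begin{proof}
First let $r=n+1$. Let $\Delta$ be the set of sums of three distinct basis vectors of $W$. The quadrics $g_l=x_l(3x_l-\sum_i x_i)$ vanish on $\Delta$. Modulo them, every quadric has the form $\sum_{i<j}c_{ij}x_ix_j$. If such a quadric vanishes on $\Delta$, then $c_{ij}+c_{il}+c_{jl}=0$ for all triples, so it is zero. Hence $g_0,\dots,g_n$ are a basis of the quadrics through $\Delta$.

On the hyperplane $\sum x_i=3$ we have $dg_l=3(2x_l-1)\,dx_l$. So at $x\in\Delta$ the differentials have rank $n$, and the only combination singular at $x$ is $\sum_l(2x_l-1)g_l$. Its coefficient vector is the image of $x$ under the invertible linear map $x\mapsto2x-\frac13(\sum x_i)(1,\dots,1)$.

The vectors $f_l+f_6+f_7$ ($l\ne6,7$), $f_6+f_8+f_9$ and $f_7+f_8+f_9$ form a basis of $W$. Their squares and those of $\Gamma_0$ are independent, as one sees by differentiating a relation with respect to $f_6$ and $f_7$. Complete them to a set $\Gamma\subset\Delta$ of $s$ vectors with independent squares. For this $\Gamma$, all the $A_i$ are hyperplanes of $R$, and the $n+1$ hyperplanes given by our basis meet in $0$. By semicontinuity and symmetry, the same holds for $t$-general $\Gamma$ and any $n+1$ indices $i>t$.

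If $r>n+1$, add $r-n-1$ general points. By the case just treated, the resulting quotient map of $R$ is injective on each $A_i$, and the assertions follow.
\end{proof}

Let the $p_i$ be $t$-general and suppose that $K\ne0$. The spaces $K$ form a vector bundle $\cI$ over an open subset of $X^{s-t}$. Let $\cD$ be the closure of its image in the space of forms, and let $H\in K$ be general. The fiber of $\cI$ over $H$ is open in $(\Sing H)^{s-t}$. So for $i>t$, the point $p_i$ is a general point of a component $\Sigma_i$ of $\Sing H$. Let $B_i$ be the image of $\Sigma_i$ in $\P^n$. For $[v]\in B_i$ put
\[
U_v=\{u\in V\mid Q_u(v,\cdot)=0\}.
\]
Then $\dim U_v\ge a-n$, and $\P(U_v)$ is the fiber of $\Sing H$ over $[v]$. By symmetry, the numbers
\begin{equation}\label{eq:gamma}
\gamma=\dim B_i,\qquad \rho=a-\dim U_{v_i}
\end{equation}
do not depend on $i>t$. We have $\dim\Sigma_i=\gamma+a-\rho-1$.

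\begin{theorem}\label{th:contact}
In this situation the following hold.
\begin{itemize}
\item[(i)] If $\gamma=0$, then $\dim K=c$. If also $t=0$, then $X$ is $s$-identifiable.
\item[(ii)] There is a subspace $R'\subset R$ such that $(a-n)\dim R'\le s\gamma+tn$ and $\dim(R'\cap A_i)\ge\gamma$ for all $i>t$.
\end{itemize}
\end{theorem}
\begin{proof}
Put $\delta=\dim K-c$, and let $\Pi\subset V\otimes S^2W$ be the annihilator of $T_H\cD$. Since $\dim\cI=(s-t)(m+n)+c+\delta$, we get
\[
\dim\Pi=t(a+n)+(s-t)(\gamma+a-\rho)-\delta .
\]
The space $\Pi$ contains $T_{p_i}$ for $i\le t$. By Lemma~\ref{lem:bertini}, it also contains the cone over $\Sing H$. In particular it contains the independent spaces $V\otimes v_i^2$ ($i\le t$) and $U_{v_i}\otimes v_i^2$ ($i>t$). Its image $\overline\Pi$ in $V\otimes R$ therefore satisfies
\begin{equation}\label{eq:Pi}
\dim\overline\Pi\le tn+(s-t)\gamma-\delta .
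\end{equation}

(i) The space $\overline\Pi$ contains $\bigoplus_{i\le t}e_i\otimes A_i$, which has dimension $tn$. Hence $\delta=0$. If $t=0$, then $\overline\Pi=0$, so $v^2\in\langle v_1^2,\dots,v_s^2\rangle$ for every $([u],[v])\in\Sing H$. Now $s$ is at most the codimension of the quadratic Veronese variety. By the trisecant lemma~\cite[Proposition 2.6]{CC02}, the span of $s$ general points meets that variety in no further point. So $[v]$ is one of the $[v_i]$.

Let $\tau$ be general in the span of the $p_i$. By Terracini's lemma, $H$ vanishes on the tangent space to $\sigma_s(X)$ at $[\tau]$. Hence $H$ is singular at the summands of every decomposition of $\tau$. These summands lie in the independent spaces $V\otimes v_i^2$, so the decomposition is unique.

(ii) Let $R'$ be spanned by the images of the $v^2$ with $[v]\in\bigcup B_i$. Choose a basis of $R'$ among them. The corresponding spaces $U_v\otimes v^2$ are independent in $\overline\Pi$, so (\ref{eq:Pi}) gives the first inequality. For the second, note that $R'$ contains the image of $v_iw$ for every $w$ tangent to $B_i$ at $[v_i]$, and that $W/\C v_i\to A_i$ is an isomorphism.
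\end{proof}

\begin{definition}
Let $H$ be singular at $p=([u],[v])$. Define $\xi\colon W/\C v\to(V/\C u)^*$ by $\xi(w)(y)=Q_y(v,w)$. We say that $H$ is \emph{regular} at $p$ if $\xi$ has maximal rank and $Q_u$ is non-degenerate on $\ker\xi$. This is an open condition on such pairs $(H,p)$.
\end{definition}

\begin{corollary}\label{cor:criterion}
Suppose that, for some points $p_1,\dots,p_s$, the space $K$ has dimension $c$ and contains a form which is regular at $p_1$. Then $X$ is $s$-identifiable.
\end{corollary}
\begin{proof}
By semicontinuity, the same holds for general points and general $H\in K$. If $\xi$ is injective, then $[v_1]$ is an isolated base point of the quadrics $Q_u$. If $\xi$ is surjective, then the Hessian $2\xi(w)(y)+Q_{u_1}(w,w)$ is non-degenerate, so $p_1$ is isolated in $\Sing H$. In both cases $\gamma=0$.
\end{proof}

\section{Segre-Veronese varieties $X_{m,n}$: Case of Small $m$}\label{sec:small}

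In this section we prove Theorem~\ref{th:linear} and treat the range $r>n^2/1000$. Throughout, $a\ge3$, $c\ge0$, and $\Gamma$ is $t$-general. The indices $\alpha,\beta\in\{1,\dots,a\}$ are read modulo $a$. We identify a form $H$ with the tuple of quadrics $Q_\beta=Q_{e_\beta}$.

\begin{definition}
A \emph{cell structure} is a partition of $\{1,\dots,s\}$ into \emph{classes} $I_1,\dots,I_a$, together with a partition of each class into \emph{cells}, such that:
\begin{itemize}
\item[-] the sizes $\mu_\alpha=|I_\alpha|$ differ by at most one, and $\mu_\alpha+\mu_{\alpha+1}+t\le b$;
\item[-] the indices $1,\dots,t$ are one-element cells in different classes, and all other cells have at least two elements.
\end{itemize}
Cells of size two and three are \emph{pairs} and \emph{triples}. An \emph{edge} is a two-element subset of a cell. We write $E_\alpha$ for the number of edges in $I_\alpha$, and $W_\alpha=\langle v_i\mid i\in I_\alpha\rangle$.
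\end{definition}

Let $L_\beta$ be the space of quadrics $Q$ that are singular along $W_\beta$, vanish on $\Gamma_0$ and at the $v_i$ with $i\in I_{\beta-1}$, and satisfy $Q(v_i,v_l)=0$ whenever $i$ and $l$ lie in different cells of $I_{\beta-1}$. The last conditions are independent on the quadrics on $W/W_\beta$. Indeed, they prescribe distinct matrix entries, except within $\langle\Gamma_0\rangle$, where one uses that the cube is a transversal intersection of three quadrics.

Let $K_\beta\subset L_\beta$ consist of the quadrics that vanish on all of $\Gamma$, and put
\begin{equation}\label{eq:k}
k_\beta=r-n\mu_\beta+\binom{\mu_\beta}{2}-\binom{\mu_{\beta-1}}{2}+E_{\beta-1},
\qquad\text{so that}\quad \sum k_\beta=c+\sum E_\beta .
\end{equation}
We only consider cell structures with all $k_\beta\ge1$. The remaining points of $\Gamma$ are general, so $\dim K_\beta=k_\beta$. Each of these points cuts out a hyperplane that moves with the point. Hence a general member of $K_\beta$ is a general member of $L_\beta$.

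Put $\cK=\bigoplus K_\beta$. For $y=(y_1,\dots,y_s)\in V^s$, let $\cK(y)\subset\cK$ be defined by
\begin{equation}\label{eq:edge}
Q_{y_i-y_l}(v_i,v_l)=0\qquad\text{for all edges }\{i,l\}.
\end{equation}
Choose distinct scalars $\lambda_C$, one for each cell. For $i\in C\subset I_\alpha$ put
\[
u_i(\ve)=e_\alpha+\ve\lambda_Ce_{\alpha+1}+\ve^2y_i,\qquad p_i(\ve)=([u_i(\ve)],[v_i]),
\]
and let $K^\ve=K(p_1(\ve),\dots,p_s(\ve))$.

\begin{lemma}\label{lem:limit}
If $\dim\cK(y)=c$, then $\dim K^\ve=c$ for small $\ve\ne0$, and $K^\ve$ tends to $\cK(y)$ as $\ve\to0$.
\end{lemma}
\begin{proof}
Every form in $K^\ve$ satisfies $Q_{u_i(\ve)-u_l(\ve)}(v_i,v_l)=0$. For $i$ and $l$ in the same class, divide this equation by $\ve$ if their cells differ, and by $\ve^2$ otherwise. It follows that the limit of $K^\ve$ lies in $\cK(y)$. This limit has dimension at least $c$.
\end{proof}

\begin{definition}
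A set of cells is \emph{$\beta$-independent} if the functionals $Q\mapsto Q(v_i,v_l)$, taken over the edges of these cells, are independent on $K_\beta$.

The cell structure is \emph{free} if $t=0$ and the cells can be ordered so that the following holds for every cell $C$. There are a set $J$ of at least $\max\{2,|C|-1\}$ indices and a partition of the earlier cells into $\beta$-independent sets $\cS_\beta$, such that $\cS_\beta\cup\{C\}$ is $\beta$-independent for each $\beta\in J$.
\end{definition}

\begin{remark}\label{rem:coordinate}
If the $y_i$ with $i\in C$ are distinct multiples of $e_\beta$, then the equations (\ref{eq:edge}) for the cell $C$ become $Q_\beta(v_i,v_l)=0$.
\end{remark}

\begin{proposition}\label{prop:dense}
If the cell structure is free, then a general $H\in\cK$ lies in $\cK(y)$ for some $y$ with $\dim\cK(y)=c$.
\end{proposition}
\begin{proof}
Let $\cK_h(y)$ be defined by the equations of the first $h$ cells. Over the open set of those $y$ for which these equations are independent, the spaces $\cK_h(y)$ form a vector bundle. We show by induction on $h$ that this bundle is non-empty and dominates $\cK$. This is clear for $h=0$.

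Let $C$ be the next cell. For each edge of $C$ put $x_{il}=(Q_\beta(v_i,v_l))_{\beta\in J}\in\C^J$. By Remark~\ref{rem:coordinate} and freeness, the earlier equations and the coordinates of the $x_{il}$ are jointly independent on $\cK$ for some $y$, hence for general $y$. So a general $H\in\cK_h(y)$ has general vectors $x_{il}$.

We claim that there are distinct $y_i\in\C^J\subset V$, $i\in C$, with $(y_i-y_l)\cdot x_{il}=0$ for all edges. Choose them one at a time. The first two exist because $|J|\ge2$. Each later $y_i$ must solve at most $|J|$ affine equations with independent linear parts. It cannot equal an earlier $y_l$, since $(y_l-y_{l'})\cdot x_{il'}\ne0$ for another earlier index $l'$ and general $x_{il'}$. This proves the claim.

For distinct $y_i$, the equations of $C$ are independent on $\cK_h(y)$. Thus $H$ lies in the image of the next bundle.
\end{proof}

\begin{proposition}\label{prop:hessian}
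Let $n\ge9$ and $r\ge n+1$. Suppose that there is a free cell structure with a cell $C_1\subset I_1$ of size $\ell$, where $3\le\ell\le a$, such that $\{C_1\}$ is $\beta$-independent for $2\le\beta\le\ell$. If $\ell<a$, suppose also that $n>6\ell+2$, and that $k_\beta\ge n$ and $\mu_\beta\le n/2$ for all $\beta$. Then $X$ is $s$-identifiable.
\end{proposition}
\begin{proof}
Assume that $1\in C_1$, and let $H\in\cK$ be general. By Proposition~\ref{prop:dense} and Lemma~\ref{lem:limit}, $H$ is the limit of forms $H^\ve\in K^\ve$ with $\dim K^\ve=c$. By Corollary~\ref{cor:criterion}, it suffices to show that $H^\ve$ is regular at $p_1(\ve)$ for small $\ve\ne0$.

Put $\oW=W/\C v_1$. Let $\oW_\beta$ and $Z$ be the images in $\oW$ of $W_\beta$ and of $\langle v_i\mid i\in C_1\rangle$. Put $\xi_\beta=Q_\beta(v_1,\cdot)$ and $Y_\beta=\ker\xi_2\cap\dots\cap\ker\xi_\beta\subset\oW$. We use four facts.
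\begin{itemize}
\item[(1)] The kernel of $Q_1$ on $\oW$ is $\oW_1$.
\item[(2)] For each cell $C\subset I_1$, the matrix $(Q_2(v_i,v_l))_{i,l\in C}$ is non-singular.
\item[(3)] The forms $\xi_2,\dots,\xi_\ell$ restrict to a basis of $Z^*$.
\item[(4)] The $\xi_\beta$ with $\beta>\ell$ are independently chosen general forms vanishing on $\oW_\beta$. In particular, $\xi_\beta$ is general on $\oW_\alpha$ for $\alpha\ne\beta$.
\end{itemize}
Facts (1) and (2) hold because $Q_\beta$ is general in $L_\beta$, and a general symmetric matrix of size at least two with zero diagonal is non-singular. Fact (3) follows from the hypothesis on $C_1$. For (4), singularity at $v_1$ imposes $n-\mu_\beta$ independent conditions on the members of $L_\beta$ through $v_1$. They stay independent on $K_\beta$, because the other points are general and $k_\beta\ge n$. Finally, $\oW_\alpha\cap\oW_\beta=0$.

First suppose that $a\le\mu_1$. This includes the case $\ell=a$. For $i\in C\subset I_1$ we have
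\[
Q^\ve_{u_1(\ve)}(v_i,\cdot)=Q^\ve_{u_1(\ve)-u_i(\ve)}(v_i,\cdot)
=\ve(\lambda_{C_1}-\lambda_C)Q_2(v_i,\cdot)+o(\ve).
\]
So on $\oW_1$, the form $\ve^{-1}Q^\ve_{u_1(\ve)}$ tends to a block diagonal form $G$. By (2), the kernel of $G$ is $Z$. By (3) and (4), the forms $\xi_2,\dots,\xi_a$ are independent on $\oW_1$, and $G$ is non-degenerate on $Y_a\cap\oW_1$. Hence the map $\xi^\ve$ of $H^\ve$ is surjective already on $\oW_1$. Take a convergent basis of $\ker\xi^\ve$ which extends one of $\ker\xi^\ve\cap\oW_1$. In this basis $Q^\ve_{u_1(\ve)}$ has the matrix
\[
\begin{pmatrix}\ve G'+o(\ve)&O(\ve)\\ O(\ve)&Q'+o(1)\end{pmatrix},
\]
where $G'$ is the restriction of $G$ to $Y_a\cap\oW_1$ and $Q'$ is the form induced by $Q_1$ on $\oW/\oW_1$. Both are non-singular. So the matrix is non-singular for small $\ve\ne0$.

Now suppose that $a>\mu_1$. We show that $H$ itself is regular at $([e_1],[v_1])$. By (3) and (4), $Y_{\mu_1}$ is a complement of $\oW_1$, so $Q_1$ is non-degenerate on it. Let $\mu_1\le\beta<\min\{a,n+1\}$. Assume that $\dim Y_\beta=n+1-\beta$ and that $Q_1$ is non-degenerate on $Y_\beta$. By (4),
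\[
\dim(Y_\beta\cap\oW_{\beta+1})=\max\{0,\ \mu_{\beta+1}-\beta+\ell\}.
\]
This is at most $\ell+1$, and it is zero unless $\beta\le\mu_1+\ell$. Since $n>6\ell+2$, it is less than $\frac12\dim Y_\beta$. So the possible restrictions of $\xi_{\beta+1}$ fill a subspace of $Y_\beta^*$ of more than half the dimension. Such a subspace is not isotropic for the form dual to $Q_1$. Hence $Y_{\beta+1}$ is a hyperplane of $Y_\beta$ on which $Q_1$ is non-degenerate. By induction, $H$ is regular.
\end{proof}

We now construct free cell structures in two ranges.

\begin{proof}[Proof of Theorem~\ref{th:linear}]
Put $M=n-m+2$. By Remark~\ref{rem:easy}(i), we may take $s=\lfloor aM/2\rfloor$ if $m\ge3$, and $s=\lfloor(3n-1)/2\rfloor$ if $m=2$. Choose class sizes that differ by at most one and satisfy $\mu_\alpha+\mu_{\alpha+1}\le M$. When $M$ is odd, this is done by keeping the $\lfloor a/2\rfloor$ larger classes non-adjacent. Then $\mu_\alpha\ge(M-2)/2\ge3a+3$.

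Take one cell $C_1\subset I_1$ of size $a$. Divide the rest of each class into pairs and at most one triple. Every class then contains at least three pairs.

Put $d_\beta=b-\mu_\beta-\mu_{\beta-1}\ge a-2$. Some $d_\beta$ is at least two; for $a=3$ this follows from $\sum d_\beta=3b-2s>3$. Put
\[
\kappa_\beta=k_\beta-E_{\beta-1}=d_\beta\mu_{\beta-1}+\binom{d_\beta+1}{2}-(s-\mu_\beta-\mu_{\beta-1}).
\]
If $d_\beta=a-2$, then $\mu_{\beta-1}\ge(M-1)/2$ and the last bracket is at most $(a-2)M/2$. If $d_\beta\ge a-1$, we bound that bracket by $(a-2)(\mu_{\beta-1}+1)$. In both cases $\kappa_\beta\ge(a-2)^2/2>0$. As $E_{\beta-1}\ge\mu_{\beta-1}/2$, we obtain $k_\beta>\binom a2$. Also $c=\sum\kappa_\beta>0$, so $r>ns/a>n+1$.

Order the cells as follows. First comes $C_1$, then the triples, and then the pairs, class by class in cyclic order. The last class $I_{\alpha_0}$ is chosen with $d_{\alpha_0+2}\ge2$. Given a cell $C\subset I_\alpha$, let $\cS_\beta$ consist of the earlier cells in $I_{\beta-1}$. Take $J=\{\alpha+1,\alpha+2\}$ if $C$ is a pair, and $J=\{\beta\mid\beta\ne\alpha\}$ otherwise.

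Choose coordinates $x_i$ ($i\in I_{\beta-1}$) and $z_1,\dots,z_{d_\beta}$ on $W/W_\beta$, dual to a basis that extends the $v_i$. Let $L'_\beta\subset L_\beta$ be cut out by the edges of $\cS_\beta$. It is spanned by the quadrics in the ideal $(z_1,\dots,z_{d_\beta})$ and by the monomials $x_ix_l$ of the $E'$ other edges in $I_{\beta-1}$. The remaining general points cut it down to dimension $\kappa_\beta+E'>0$. The same computation shows that any set of cells in $I_{\beta-1}$ is $\beta$-independent. This covers the sets $\cS_\beta$, and also $\cS_{\alpha+1}\cup\{C\}$.

For the other $\beta\in J$, the set $\cS_\beta\cup\{C\}$ is $\beta$-independent provided that
\begin{itemize}
\item[-] $\kappa_\beta+E'\ge\binom{|C|}{2}$, and
\item[-] $L'_\beta$ restricts onto all quadrics on $\langle v_i\mid i\in C\rangle$.
\end{itemize}
The first condition holds for $C_1$ because $k_\beta>\binom a2$, for triples because $E'\ge3$, and for pairs because $\kappa_\beta>0$.

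For the second, the coordinates restrict to general linear forms on the span of $C$. Since $|C|\le d_\beta+2$, the ideal of the $z$'s gives a subspace of codimension at most three. So the condition holds if three pairs of $I_{\beta-1}$ lie outside $\cS_\beta$. This is so unless $C$ is a pair in $I_{\alpha_0}$. In that case $d_\beta\ge2$, and the ideal alone suffices.

Thus the cell structure is free, and Proposition~\ref{prop:hessian} applies with $\ell=a$.
\end{proof}

For the second range, put $\ell=2\cdot10^4$ and $a_0=100\ell$, and assume that
\begin{equation}\label{eq:middle}
n\ge n_0,\qquad a\ge a_0,\qquad r>n^2/1000,\qquad 0\le c\le a+n .
\end{equation}
Choose any class sizes that differ by at most one. From $c=ar-sn=N-s(a+n)$ we get
\[
|r-n\mu_\alpha|\le1.1\,n,\qquad \frac{n}{1001}\le\mu_\alpha\le\frac n2-9,\qquad s\ge\frac{n\min\{a,n\}}{4}-1\ge24\ell n .
\]
In each class take $\lfloor\mu_\alpha/2\ell\rfloor$ cells of size $\ell$. Apart from the indices $1,\dots,t$, divide the rest into pairs and at most one triple. Then $4n\le E_\alpha\le\ell n/4$, and (\ref{eq:k}) gives $|k_\beta-E_{\beta-1}|\le2n$. If $P$ is the total number of pairs, we therefore have
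\begin{equation}\label{eq:room}
2n\le k_\beta\le\ell n,\qquad P\ge s/5 .
\end{equation}

\begin{lemma}\label{lem:independent}
Every set $\cS$ of cells outside $I_\beta$ with at most $k_\beta$ edges in all is $\beta$-independent.
\end{lemma}
\begin{proof}
Quadrics of rank at most $2\ell$ form a cone of dimension at most $2\ell b<s-t$. So every non-zero quadric through $\Gamma$ has rank $\varrho>2\ell$. For such a quadric and $w\le\ell$, the $w$-tuples that span an isotropic subspace have codimension $\binom{w+1}{2}$ in $W^w$. Indeed, those of rank $l$ modulo the kernel have codimension $(w-l)(\varrho-l)+\binom{l+1}{2}\ge\binom{w+1}{2}$.

The cells of $\cS$ in $I_{\beta-1}$ prescribe distinct matrix entries. They cut out a subspace $L'\subset L_\beta$ of the expected dimension. Now let the general $v_i$ with $i\notin I_\beta\cup I_{\beta-1}$ vary. Consider the variety of pairs $(Q,(v_i))$ in which $Q\in L'$ has rank greater than $2\ell$ and vanishes at these $v_i$ and on the other edges of $\cS$. Projecting to $L'$, we see that its dimension is at most the expected one. The same bound then holds for its fiber over general $(v_i)$. This fiber is the set of non-zero members of $K_\beta$ that vanish on the edges of $\cS$.
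\end{proof}

\begin{theorem}\label{th:middle}
Assume \textup{(\ref{eq:middle})}. If $c\ge1$, then $X$ is $s$-identifiable. If $c=0$, then $K=0$ for $7$-general points.
\end{theorem}
\begin{proof}
Give the index $\beta$ a supply of $k_\beta$ slots. A cell placed in $\cS_\beta$ takes one slot per edge, and a cell in $I_\beta$ may not be placed there. By Lemma~\ref{lem:independent}, every such placement gives $\beta$-independent sets.

Let $c\ge1$ and $t=0$. Order the cells with the pairs last. Given $C\subset I_\alpha$, choose $J$ of size $\max\{2,|C|-1\}$ with $\alpha\notin J$, and reserve slots for $C$ at every $\beta\in J$. Place the earlier cells of size at least three one by one. At each step, by (\ref{eq:k}) and (\ref{eq:room}), the number of permitted empty slots is at least
\[
P-\ell^3-\ell n\ge s/10>a\ell^2 .
\]
So some index has room.

If $C$ is a pair, it remains to place at most $P-1$ pairs in $P+c-2\ge P-1$ slots. Hall's condition is satisfied. Indeed, a set of pairs from two or more classes can reach every slot. A set of pairs from one class has at most $n$ members, and it can reach at least $P-1-\ell n\ge n$ slots. So the cell structure is free, and Proposition~\ref{prop:hessian} applies.

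Let $c=0$ and $t=7$. The same argument, with no reservation, places all the cells. Remark~\ref{rem:coordinate} then gives $y$ with $\cK(y)=0$, and Lemma~\ref{lem:limit} gives $K^\ve=0$. The vectors $u_1(\ve),\dots,u_7(\ve)$ are independent. The assertion follows by a change of basis in $V$ and semicontinuity.
\end{proof}

\section{Segre-Veronese varieties $X_{m,n}$: Case of Large $m$}\label{sec:large}

In this section we assume that
\begin{equation}\label{eq:large}
n\ge n_0,\qquad n+1\le r\le n^2/1000 .
\end{equation}
We put
\[
k=r-n,\qquad \mu=r/n,\qquad \kappa=\lceil\sqrt{2r+14}\,\rceil\le n/20 .
\]
Our aim is to show that the number $\gamma$ of (\ref{eq:gamma}) vanishes. We first bound $\gamma$, and then exclude the subspace $R'$ of Theorem~\ref{th:contact}(ii).

\begin{lemma}\label{lem:corank}
Let $n/2\le\nu\le n$, and let $\Gamma_1$ be a $t$-general set of $\binom{\nu+2}{2}-r$ points of $\P^\nu$.
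\begin{itemize}
\item[(i)] Every non-zero quadric through $\Gamma_1$ has corank at most $\kappa$.
\item[(ii)] If $l\le n/5$, then every $l$-dimensional vector space of quadrics through $\Gamma_1$ has a base locus of codimension $l$.
\end{itemize}
\end{lemma}
\begin{proof}
The quadrics of corank greater than $\kappa$ form a cone of codimension $\binom{\kappa+2}{2}\ge r+t$. Each general point lowers its dimension by one until the cone is zero. This gives (i).

For (ii), suppose that the base locus has a component of dimension greater than $\nu-l$. The differentials are dependent at each of its points. So it is covered by the vertices of the quadrics in the system, and $\nu-l+1\le(l-1)+(\kappa-1)$. This contradicts $l\le n/5$.
\end{proof}

\begin{lemma}\label{lem:gamma}
Let $0\le c\le r$, let the $p_i$ be $t$-general, and suppose that $K\ne0$. Then
\[
\gamma^3\le\kappa^3+6(s+nr+7n).
\]
In particular $\gamma\le n/5$, and $\gamma\le3n^{2/3}$ if $k<40$.
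\end{lemma}
\begin{proof}
We may assume that $\gamma>\kappa$. Since $B_i$ lies in the base locus of the $Q_u$, we have $\rho\le n-\gamma<n$. Also $a=(sn+c)/r\le s-7$, so the $u_i$ with $i>t$ span $V$. By symmetry, $Q_{u_i}\ne0$ for all these $i$.

Fix a general subspace $V_0\subset V$ of dimension $\rho+1$. Let $H_0$ be the restriction of $H$ to $V_0\otimes S^2W$, and let $\cD_0$ be the closure of the image of $\cD$ under restriction. The pairs $(\Gamma,H_0)$ vary in a family of dimension at least $(s-t)n$. For $i>t$, the quadrics of $H_0$ have differentials of rank $\rho$ at $[v_i]$. So for fixed $H_0$ each $[v_i]$ varies in dimension at most $n-\rho$. Hence $\dim\cD_0\ge(s-t)\rho$. By Lemma~\ref{lem:bertini}, the cone over $\Sing H_0$ spans a space of dimension at most
\begin{equation}\label{eq:span}
(\rho+1)(s+r)-(s-t)\rho\le s+nr+7n .
\end{equation}

On a dense open subset $Y_\gamma$ of $B_s$, the space $V_0\cap U_v$ is a line $\C y(v)$ with $Q_{y(v)}\ne0$. The points $([y(v)],[v])$ lie in $\Sing H_0$. By Lemma~\ref{lem:corank}(i), the fibers of $[v]\mapsto[y(v)]$ have dimension less than $\kappa$. So there are irreducible subvarieties $Y_\gamma\supset\dots\supset Y_{\kappa-1}$ with $\dim Y_l=l$, and forms $\lambda_l\in V_0^*$ such that $\lambda_l(y(v))$ vanishes on $Y_{l-1}$ but not on $Y_l$.

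For each $l\ge\kappa$, choose $\binom{l+2}{2}$ quadrics which are independent on $Y_l$, and multiply them by $\lambda_l$. Restricting successively to $Y_\kappa,Y_{\kappa+1},\dots$, we see that all these products are independent on $\Sing H_0$. Their number is at least $(\gamma^3-\kappa^3)/6$. Comparison with (\ref{eq:span}) completes the proof.
\end{proof}

\begin{proposition}\label{prop:stable}
Let $k\ge40$ and $1\le\gamma\le n/5$, and let $\Gamma$ be $t$-general. Then no subspace $R'\subset R$ of dimension
\begin{equation}\label{eq:rprime}
r'\le\gamma\,(\mu+17\mu^2/n)
\end{equation}
satisfies $\dim(R'\cap A_i)\ge\gamma$ for all $i>t$.
\end{proposition}
\begin{proof}
Suppose that $R'$ exists. We have $17\mu^2\le17(2+k/500)\le k$. So (\ref{eq:rprime}) gives
\begin{equation}\label{eq:bounds}
r'\le1.02\,\mu\gamma,\qquad r'-\gamma\le\gamma(k+17\mu^2)/n\le k/2 .
\end{equation}

We first degenerate $\Gamma$. Let $h=\lfloor n/2\rfloor$, and write $W=W_0\oplus\langle w_1,\dots,w_h\rangle$ with $\Gamma_0\subset W_0$. Fix a $t$-general set $\Gamma_1\subset W_0$ of $\dim S^2W_0-r$ vectors. Let $R_1$ be the quotient of $S^2W_0$ by their squares. Choose general vectors $z_{il}\in W_0$ ($i\le h$, $l\le b-h$) and $\zeta_{il}=\zeta_{li}\in W_0$ ($i<l\le h$). Let $\Gamma^\ve$ consist of $\Gamma_1$ and the vectors
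\[
w_i,\qquad w_i+\ve^2z_{il},\qquad w_i+w_l+\ve\zeta_{il}.
\]
For $\ve\ne0$, the squares of these last vectors form a basis of a complement of $S^2W_0$. So $|\Gamma^\ve|=s$, and the space $R$ of $\Gamma^\ve$ is identified with $R_1$. In it,
\[
2w_iz_{il}=-\ve^2z_{il}^2,\qquad 2w_iw_l=-\ve^2(\zeta_{il}^2+O(\ve)).
\]
Call the $n$ vectors $z_{il}$, $\zeta_{il}$ with first index $i$ the \emph{$i^{\mathrm{th}}$ list}. Their squares are independent in $R_1$, and they span the limit of the image of $w_iW$. The existence of $R'$ is a closed condition. So, for general $z$ and $\zeta$, there is an $r'$-dimensional subspace $R'_1\subset R_1$ modulo which the squares in each list have rank at most $n-\gamma$.

We now count dimensions. The dual of $R_1$ is the space of quadrics through $\Gamma_1$ in $\P(W_0)$. Put $f=\min\{r-r',2n\}$, and fix a subspace $F_0\subset R_1^*$ of dimension $f+r'$, independently of $z$ and $\zeta$. It contains an $f$-dimensional subspace $F$ that annihilates $R'_1$. Each list imposes at most $n-\gamma$ conditions on $F$. The Grassmannian of all possible $F\subset F_0$ has dimension $fr'\le2.04\,n\mu\gamma$.

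Fix $F$, and order all the vectors $z_{il}$, $\zeta_{il}$. In each list, at least $\gamma$ members impose no new condition on $F$ after the earlier members of that list. Each such member lies in the base locus of a space of quadrics determined by $F$ and the earlier vectors. By (\ref{eq:bounds}), this space has dimension at least $f-n+\gamma\ge\min\{k/2,n\}$. By Lemma~\ref{lem:corank}(ii), its base locus has codimension at least
\[
\psi=\lfloor\min\{k/2,n/5\}\rfloor .
\]
A vector belongs to at most two lists, so at least $h\gamma/2$ vectors are constrained in this way. Thus the tuples $(z,\zeta)$ compatible with a fixed $F$ have codimension at least $h\gamma\psi/2$.

A general tuple is compatible with some $F$. Hence $h\gamma\psi/2\le2.04\,n\mu\gamma$, and so $\psi\le8.2\,\mu$. This is false, because $\mu=1+k/n\le n/1000$ and $k\ge40$.
\end{proof}

\begin{theorem}\label{th:large}
Assume \textup{(\ref{eq:large})}. If $c\ge1$, then $X$ is $s$-identifiable. If $c=0$, then $K=0$ for $7$-general points.
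\end{theorem}
\begin{proof}
Lowering $m$ by one lowers $c$ by $r$. So by Remark~\ref{rem:easy}(ii) we may assume that $c\le r$. By Theorem~\ref{th:contact}(i), it suffices to show that $\gamma=0$ whenever $K\ne0$, for $t=0$ and for $t=7$.

Suppose that $\gamma\ge1$, and let $R'$ be as in Theorem~\ref{th:contact}(ii). Since $a\ge sn/r$ and $s-r\ge0.498\,n^2$, we have
\[
\dim R'\le\frac{\gamma(s+7n)}{a-n}\le\gamma\mu\left(1+\frac{r+7n}{s-r}\right)\le\gamma\,(\mu+17\mu^2/n).
\]
If $k\ge40$, this contradicts Lemma~\ref{lem:gamma} and Proposition~\ref{prop:stable}. If $k<40$, then Lemma~\ref{lem:gamma} gives $\dim R'-\gamma\le180\,n^{-1/3}<1$. So $R'$ is a non-zero subspace of every $A_i$ with $i>t$, contrary to Lemma~\ref{lem:model}.
\end{proof}

\section{Classification}\label{sec:class}

It remains to treat the family of Theorem~\ref{th:family} and to combine the results. Let $(m,n,s)=(2,2k,3k)$, so that $c=3$. We use two results of Abo and Brambilla~\cite[Theorem 3.13 and Corollary 3.12]{AB}.
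\begin{itemize}
\item[(A)] $\sigma_{3k}(X_{2,2k})$ has codimension three.
\item[(B)] Let $W'\subset W$ have codimension two, and let $X'=\P(V)\times\P(W')$. No non-zero form vanishing on $X'$ is singular at $3k-3$ general points of $X'$ and at three general points of $X$.
\end{itemize}
For $\varphi,\psi\in\Hom(W,V)$, define a form by $H_{\varphi,\psi}(u\otimes v^2)=\det(u,\varphi v,\psi v)$. Then $S_\tau(\varphi,\psi)=H_{\varphi,\psi}(\tau)$ is the skew-symmetric form of Toeplitz and Ottaviani~\cite{Ott}.

\begin{definition}
For $p=(p_1,\dots,p_{3k})$, let
\[
\Phi(p)=\{\varphi\in\Hom(W,V)\mid\varphi v_i\in\C u_i\text{ for all }i\}.
\]
Its dimension is at least three. We call $p$ \emph{Pfaffian} if $\dim\Phi(p)=3$ and $H_{\varphi,\psi}\ne0$ for all independent $\varphi,\psi\in\Phi(p)$. This is an open condition.
\end{definition}

\begin{lemma}\label{lem:smooth}
If $p$ is Pfaffian, then $\sigma_{3k}(X)$ is smooth at $[\tau]$, where $\tau=\sum u_i\otimes v_i^2$.
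\end{lemma}
\begin{proof}
The form $S_\tau$ is the pull-back of a symplectic form on $\bigoplus V/\C u_i$ by the evaluation map. Here this map is surjective, so $S_\tau$ has rank $6k$ and kernel $\Phi(p)$. The same description shows that the rank is at most $6k$ on all of $\sigma_{3k}(X)$.

Near $\tau$, the locus of rank at most $6k$ is defined by the three entries of a Schur complement. Their differentials are the $H_{\varphi,\psi}$ for $\varphi,\psi$ in a basis of $\Phi(p)$. These are independent, since every element of $\bigwedge^2\Phi(p)$ is decomposable. So the locus is smooth of codimension three at $[\tau]$. By (A), it coincides there with $\sigma_{3k}(X)$.
\end{proof}

For $k=3$ we follow the strategy used in~\cite{CMO} for tensors of format $3\times6\times6$. We look for a subvariety through the general points which is not identifiable.

\begin{proposition}\label{prop:delpezzo}
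A general $p\in(X_{2,6})^9$ is Pfaffian, and $X_{2,6}$ is not $9$-identifiable.
\end{proposition}
\begin{proof}
For an injection $\iota\colon W\to\End V$, let $Y_\iota\subset X$ be the set of points $([u],[v])$ such that $\iota(v)$ has image $\C u$. It is a section of $\P^2\times\P^2$ by two hyperplanes. If $p\in Y_\iota^9$, then $\Phi(p)$ contains the three-dimensional space of maps $v\mapsto\iota(v)y$, $y\in V$. For two independent such maps, $H_{\varphi,\psi}\ne0$. Indeed, the image of $W$ in $\Hom(\C^2,V)$ has dimension at least four, so it contains an element of rank two.

Here is an example with $\dim\Phi(p)=3$. Let $D=\operatorname{diag}(1,\omega,\omega^2)$, where $\omega$ is a primitive cube root of unity, and let $Z$ be a cyclic permutation matrix. The matrices $D^iZ^l$ form a basis of $\End V$. Take $W=\C[D]+\C[Z]+\C[DZ]$, and let the $v_i$ be the nine rank-one idempotents of these three algebras. Any $\varphi\in\Phi(p)$ is determined by $\varphi(\mathrm{id})$, so $p$ is Pfaffian. The invertible matrix $D^2Z$ is orthogonal to $W$ for the trace form. So $Y_\iota$ is a hyperplane section of the flag threefold, and it has dimension two.

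Near this example, the pairs $(\iota,p)$ with $p\in Y_\iota^9$ form a vector bundle over $X^9$ with fiber $\Phi(p)\otimes V^*$. Its dimension is $72+9=81$. Its map to the $63$-dimensional space of all $\iota$ has a fiber of dimension $18$, so it is dominant. Hence nine general points of $X$ are general points of $Y=Y_\iota$ for a general $\iota$.

This $Y$ is a del Pezzo sextic, the blow-up of $\P(V)$ at three non-collinear points. Let $h$ be the class of a line, and let $E_1,E_2,E_3$ be the exceptional curves. Then $\cO(1,2)$ restricts to $L=7h-2\sum E_i$, and $h^0(L)=27$. It suffices to show that $Y\subset\P^{26}$, embedded by $|L|$, is not $9$-identifiable, because its decompositions project to decompositions on $X$.

Let $C\in|4h-2E_1-2E_2-E_3|$ be general. It is a smooth elliptic curve with $L\cdot C=18$, and $L-C=3h-E_3$ has nine sections. Take nine general points of $C$. A section of $L$ singular at these points vanishes on $C$. The residual section of $L-C$ vanishes at the nine points. It is therefore zero, because $H^0(L-C)$ restricts injectively to $C$. So the nine tangent planes span $\P^{26}$. On the other hand, a general point in the span of an elliptic normal curve of degree $18$ lies on two $9$-secant spaces~\cite[Proposition 5.2]{CC06}. We conclude by Remark~\ref{rem:easy}(iii).
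\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:family}]
We prove by induction on $k\ge3$ that a general $p$ is Pfaffian and that $X_{2,2k}$ is not $3k$-identifiable. The case $k=3$ is Proposition~\ref{prop:delpezzo}.

Let $k>3$. Let $p$ consist of a general $p'\in(X')^{3k-3}$ and three general points of $X$. By (B), the space $K(p)$ restricts injectively to the space $K(p')$ of $X'$. By (A), the latter has dimension three. So the tangent spaces at the points of $p$ are independent.

Modulo $W'$, the three new $v_i$ satisfy a relation with non-zero coefficients, while the three new $u_i$ are independent. Hence the restriction $\Phi(p)\to\Phi(p')$ is injective, and $p$ is Pfaffian.

By induction, the sum of the first $3k-3$ terms of $\tau=\sum u_i\otimes v_i^2$ has a second decomposition. So $\tau$ has one too. Lemma~\ref{lem:smooth} and Remark~\ref{rem:easy}(iii) complete the proof.
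\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} and Corollary~\ref{cor:main}]
For $m=1$ we have $c\ge0$ exactly when $s\le n+1$. The assertion is then the uniqueness of the simultaneous diagonalization of two general quadrics.

Let $3\le a<a_0$. We have
\[
N=(m+n+1)\frac{(m+1)(n-m+2)}{2}+\frac{m^3-m}{2},\qquad 0<m^3-m<n .
\]
So $c>0$ for $s\le\underline s(m,n)$, and $c<0$ for larger $s$. Moreover $\underline s(m,n)\le\binom{n+1}{2}$. The assertion follows from Theorems~\ref{th:linear} and~\ref{th:family}.

Let $a\ge a_0$. To show that (c) is sufficient, take the largest $s$ with $c\ge1$ and $r\ge n+1$. If $r\le n^2/1000$, apply Theorem~\ref{th:large}. Otherwise $c\le a+n$ by maximality, and Theorem~\ref{th:middle} applies.

Conversely, identifiability fails if $c<0$. Suppose that $c=0$ and $r\ge n+1$. By the same two theorems, the tangent spaces at $7$-general points are independent and span $V\otimes S^2W$. The eighth vertex of the cube gives a second decomposition by Remark~\ref{rem:easy}(iv). So $X$ is not $s$-identifiable, by Remark~\ref{rem:easy}(iii).

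For $r\le n$ it suffices to treat $r=n$. The $n$ quadrics $x_i(x_i-x_0)$ cut out $2^n$ reduced points, and $s$ of these points impose independent conditions on quadrics. Hence the quadrics through $s$ general points have $2^n>s$ base points (compare~\cite{AGMO}), and Remark~\ref{rem:easy}(iv) applies again. This proves the theorem.

Part (i) of the corollary follows from Remark~\ref{rem:easy}(i), from (A), and from the independence of the tangent spaces for $c=0$. For part (ii), uniqueness for a general tuple forces $c=0$, and this occurs only in case (a).
\end{proof}

\begin{remark}\label{rem:left}
Theorem~\ref{th:main} does not hold as stated for all $n$. For instance, $X_{3,2}$ is $4$-identifiable although $c=0$~\cite{AGMO}, and $\sigma_6(X_{4,3})$ is defective although $c=2$~\cite{AB}.

For fixed $n$, however, only finitely many pairs $(m,s)$ are in question. If $s>\binom{n+1}{2}+1$, then the span of the $v_i^2$ contains infinitely many points of the Veronese variety, so identifiability fails. If $m+1\ge s$, then a general tensor determines this span, and one only has to ask whether it contains a further square (see also~\cite{DDL}). So Theorem~\ref{th:main} leaves finitely many triples $(m,n,s)$ undecided.
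\end{remark}

\end{document}
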